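# Statistical theory of the apparent periodicity of bubble domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shape of magnetic domain walls (DWs) is commonly characterized through correlation functions. Recently, secondary maxima about 0.77 rad apart were found in the autocorrelation of bubble-like domains, and were conjectured to reflect the size of the disorder inhomogeneities. In this work we develop a theory of such maxima. We prove that the usual roughness models give a single secondary maximum after a full ensemble average, whatever their intrinsic lengths. Further maxima appear when finitely many walls are averaged. For Gaussian walls with roughness exponent $\zeta$ and $K$ resolved modes, we obtain the exact large-$K$ asymptotics of their mean number. It diverges up to $\zeta=3/4$ if the autocorrelation is computed on the closed contour, and up to $\zeta=1$ if the contour is cut open. For the structure factor used to fit the experiments, the mean spacing of the maxima on a closed contour is close to $2\sqrt{\rho\,l_{av}}$, where $\rho$ is the bubble radius and $l_{av}$ the avalanche length. With the published parameters and fully correlated realizations this gives 25–32 μm, against the measured 28–31 μm, although the model contains no periodic structure.

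## I. Introduction

Domain walls in thin ferromagnetic films are pinned by disorder, and their shape carries information on the pinning landscape. At short distances they behave as self-affine interfaces [1], with crossovers at the optimal creep length $l_{opt}$ and the avalanche length $l_{av}$ [2]. Less is known about distances comparable to the domain size. Alternating (ac) fields deform and shrink bubble domains [3], and theoretical studies have addressed mainly the loss of area and the roughness exponent [4–6].

Domenichini, Pasquini and Capeluto [7] examined the large scales through the autocorrelation of the DW displacement, averaged over ten realizations. They found secondary maxima spaced by $(0.76\pm0.02)$ rad in one sample and $(0.78\pm0.02)$ rad in another. They interpreted them as a periodic modulation of the wall, and conjectured that its period is set by the boundary conditions and by an intrinsic length, probably the size of the disorder inhomogeneities. To our knowledge, this period has not been calculated in any model.

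On the other hand, it has long been known that random signals and their sample autocorrelations can mimic cycles [8,9]. Krishnan *et al.* [10] estimated by simulation how often power-law noise produces false autocorrelation peaks, and Nečas [11] studied the bias that a finite window introduces in roughness correlations. These works do not give a law for the number of maxima. Counting them amounts to counting the zeros of a random trigonometric series. Universality results for identically distributed coefficients [12] do not apply, because here a few non-Gaussian terms dominate. The closest mathematical precedent is the relation between the crossings of a smoothed rough process and its occupation density, reviewed in Ref. [13].

In this work we determine what the secondary maxima measure. We first show that a broad class of models, including models with an arbitrary disorder length, has no periodicity in the ensemble. We then calculate the number of maxima of the measured autocorrelation and how it depends on their height. Finally, we turn the conjecture of Ref. [7] into an explicit law for the apparent period.

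## II. Model

The wall is described by the radius $\rho+u(\theta)$, measured from the centroid. Subtracting the mean radius removes the Fourier mode $n=0$. The centroid condition $\int(\rho+u)^3e^{i\theta}d\theta=0$ removes $n=1$ to first order in $u/\rho$. For a statistically isotropic wall we thus write

$$u(\theta)=\sum_{n\ge2}\sqrt{2\sigma_n}\,(\alpha_n\cos n\theta+\beta_n\sin n\theta),\qquad \bar A(\omega)=\mathbb E[u(\theta)u(\theta+\omega)]=2\sum_{n\ge2}\sigma_n\cos n\omega. \tag{1}$$

Here $\mathbb E$ is the ensemble average, and the summable sequence $\sigma_n$ is proportional to the structure factor $S(q)$ at $q=n/\rho$. Section III A needs no further hypothesis.

Elsewhere, $\alpha_n$ and $\beta_n$ are independent standard Gaussian variables, and

$$\sigma_n=S_nF(n/K). \tag{2}$$

We assume that $S_n>0$ and that $n^{1+2\zeta}S_n$ has bounded variation and tends to $s>0$, with $\zeta>1/4$. The cutoff $F\ge0$ has bounded variation and bounded support, and $F(0^+)=1$. It represents the resolution, or a crossover to a smoother regime.

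The model of Ref. [2], used in Ref. [7], can be written as

$$S(q)\propto q^{-2}F(q/q_{av}),\qquad F(x)=\left[1+\frac1{x^{-3/2}+\kappa x^{-1/3}}\right]^{-1}, \tag{3}$$

with $q_{av}=2\pi/l_{av}$ and $\kappa=(l_{opt}/l_{av})^{7/6}$. Once truncated at the optical resolution, it has the form (2) with $\zeta=1/2$ and $K=q_{av}\rho$.

An experiment averages $M$ walls:

$$A(\omega)=\frac1M\sum_{j=1}^M\frac1T\int_0^T u_j(\theta)u_j(\theta+\omega)\,d\theta. \tag{4}$$

We call this estimator *cyclic* if $T=2\pi$, and *open* if $T=2\pi-\omega$. The latter is Eq. (14) of Ref. [7]. Both have mean $\bar A$.

Walls grown from one nucleation center cross the same disorder. We therefore take them to be jointly Gaussian, with $\mathbb E[u_j(\theta)u_k(\theta')]=\Gamma_{jk}\bar A(\theta-\theta')$ and $\Gamma_{jj}=1$. Diagonalizing $\Gamma$ gives

$$A(\omega)=\sum_i\frac{\lambda_i}{T}\int_0^T w_i(\theta)w_i(\theta+\omega)\,d\theta,\qquad v=\sum_i\lambda_i^2, \tag{5}$$

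where the $w_i$ are independent copies of $u$ and $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $\Gamma/M$. The effective number of realizations is $1/v$. It equals 1 for identical walls and $M$ for independent ones.

## III. Results and Discussion

We begin with the ensemble autocorrelation $\bar A$. We then count the maxima of the measured function $A$, first all of them and then those above a given height. Last, we evaluate the apparent period. The proofs are given in Appendices A–D.

### A. Ensemble autocorrelation

It is useful to regard $\bar A$ as a function of $\cos\omega$. Centering the contour then subtracts a linear function, which does not affect convexity.

**Result 1.** *If $\bar A\not\equiv0$ is convex in $\cos\omega$, its only secondary maximum is at $\omega=\pi$. Convexity holds in the following two cases.*

*(a) The spectrum is a mixture of Gaussians,*

$$\sigma_n=\int_0^\infty e^{-tn^2}d\mu(t),\qquad \mu\ge0. \tag{6}$$

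*This includes all power laws with $\zeta>0$, the spectra $(q^2+\xi^{-2})^{-1/2-\zeta}$ for every $\xi$, and Eq. (3) for every $l_{opt}$ and $l_{av}$.*

*(b) The wall grows from a circle according to*

$$\partial_tu=D(t)\,\partial_\theta^2u+a(t)\,u+f(\theta,t),\qquad D\ge0, \tag{7}$$

*where $f$ has zero mean, and $\mathbb E[f(\theta,t)f(\theta+\omega,t')]$ is continuous and is a convex function of $\cos\omega$ for all $t,t'$.*

Case (b) describes linearized growth through quenched variations of the local velocity, sampled on the mean circle. Points on circles of radii $\rho$ and $\rho'$ are at squared distance $r^2=\rho^2+\rho'^2-2\rho\rho'\cos\omega$. The hypothesis therefore holds for any isotropic covariance that is convex in $r^2$, such as $e^{-r/\xi}$ or $e^{-r^2/\xi^2}$.

Within these classes, no disorder size or avalanche length produces a periodic $\bar A$. The maximum at $\pi$ is a consequence of the centering.

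### B. Number of maxima of the measured autocorrelation

Let $I\subset(0,\pi)$ be a closed interval, and let $\mathcal N_K$ be the number of local maxima of $A$ in $I$. We set $X=A'$, $Y=A''$ and $Y_-=\max(-Y,0)$. Two spectral sums control the count:

$$Q_K=\sum_n n^4\sigma_n^2\simeq s^2K^{3-4\zeta}\!\int_0^\infty\! x^{2-4\zeta}F^2dx,\qquad P_K=\sum_n n^2\sigma_n\simeq sK^{2-2\zeta}\!\int_0^\infty\! x^{1-2\zeta}F\,dx. \tag{8}$$

The symbol $\simeq$ means that the ratio tends to 1. These forms hold for $\zeta<3/4$ and $\zeta<1$, respectively. At those values $Q_K\simeq s^2\ln K$ and $P_K\simeq s\ln K$, and above them the sums are bounded.

**Result 2.** *For all sufficiently large $K$,*

$$\mathbb E\,\mathcal N_K=\int_I\nu_K(\omega)\,d\omega,\qquad \nu_K=\mathbb E[Y_-\,\delta(X)]. \tag{9}$$

*As $K\to\infty$, $X(\omega)$ converges in mean square to a variable $X_\infty(\omega)$ that does not depend on $F$. For $\zeta\le3/4$ (cyclic) or $\zeta\le1$ (open),*

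$$\nu_K(\omega)\simeq\frac{\mathbb E[\Sigma_K\,\delta(X_\infty)]}{\sqrt{2\pi}}>0,\qquad
\Sigma_K^2=\begin{cases}2vQ_K&\text{cyclic},\\[4pt] \dfrac{4\pi vQ_K}{T}+\dfrac{4P_KW^2}{T^2}&\text{open},\end{cases} \tag{10}$$

*where $W^2=\sum_i\lambda_i^2w_i(0)^2$ is evaluated without cutoff. Equation (10) can be integrated over $I$. For larger $\zeta$, $\mathbb E\,\mathcal N_K$ is bounded.*

The resulting growth laws are listed in Table I.

| Roughness exponent | Cyclic | Open |
|---|---|---|
| $1/4<\zeta\le1/2$ | $K^{3/2-2\zeta}$ | $K^{3/2-2\zeta}$ |
| $1/2<\zeta<3/4$ | $K^{3/2-2\zeta}$ | $K^{1-\zeta}$ |
| $\zeta=3/4$ | $\sqrt{\ln K}$ | $K^{1/4}$ |
| $3/4<\zeta<1$ | bounded | $K^{1-\zeta}$ |
| $\zeta=1$ | bounded | $\sqrt{\ln K}$ |
| $\zeta>1$ | bounded | bounded |

*Table I. Growth of the mean number of secondary maxima.*

The mechanism involves both ends of the spectrum. The slope $X$ is governed by the lowest modes and remains non-Gaussian. The curvature $Y$ is governed by modes near $K$, whose intensities fluctuate about $\sigma_n$. The value $3/4$ is the threshold known from quadratic variations of Gaussian processes [14]. Cutting the contour adds an end-point term to $Y$, which dominates for $\zeta>1/2$.

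For $\zeta=2/3$ the count grows only as $K^{1/6}$ (cyclic) or $K^{1/3}$ (open). Bubbles of quite different radii are thus expected to show similar angular spacings.

### C. Height of the maxima

Result 2 counts every maximum, however shallow. To account for visibility, we remove the cutoff ($F\equiv1$). Let $\mathcal N(\epsilon)$ be the largest number of non-overlapping subintervals of $I$ on each of which the maximum of $A$ exceeds both end values by at least $\epsilon$.

**Result 3.** *For the cyclic estimator and $1/4<\zeta<3/4$, there are constants $c_1,c_2>0$ such that, for all small $\epsilon$,*

$$c_1\,\epsilon^{-\gamma}\le\mathbb E\,\mathcal N(\epsilon)\le c_2\,\epsilon^{-\gamma},\qquad \gamma=\frac{3-4\zeta}{1+4\zeta}. \tag{11}$$

The exponent is $1/3$ for $\zeta=1/2$ and only $1/11$ for $\zeta=2/3$. A number of peaks that barely depends on the detection threshold is therefore also expected for a scale-free wall.

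### D. Apparent period and avalanche length

#### 1. Square-root law

We now apply Result 2 to Eq. (3), for which $S_n=s/n^2$. For both estimators $\nu_K\propto\sqrt K$, so the mean spacing along the wall, $\Lambda=\rho/\nu_K$, grows as $\sqrt{\rho\,l_{av}}$.

For the cyclic estimator the prefactor can be calculated. In this case $X_\infty=-2sZ$, where

$$Z=\sum_{n\ge2}g_n\frac{\sin n\omega}{n},\qquad g_n=\frac12\sum_i\lambda_i(\alpha_{in}^2+\beta_{in}^2).$$

If $p(\omega)$ is the density of $Z$ at zero, Eq. (10) becomes

$$\nu_K(\omega)\simeq p(\omega)\left(\frac{vK}{4\pi}\int F^2dx\right)^{1/2}. \tag{12}$$

For $v=1$, Appendix D gives the exact values of $p$ shown in Table II. In the integral we neglect $\kappa\approx0.03$. We also ignore the truncation at the 1 μm resolution, $x\approx5$, since the tail beyond it is smaller than $0.02$. Then $\int_0^\infty(1+x^{3/2})^{-2}dx=4\pi/(9\sqrt3)$, and

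$$\Lambda\simeq C_\omega\sqrt{\rho\,l_{av}},\qquad C_\omega=\frac1{p(\omega)}\left(\frac{9\sqrt3}{2\pi}\right)^{1/2}. \tag{13}$$

For $M$ independent walls, the large-$K$ density at $\omega=\pi/2$ is multiplied by

$$\frac{2\sqrt M}{\pi^2}\left(\frac{2\sqrt2}{\pi}\right)^{M-1}\int_{-\infty}^\infty\left(\frac{x}{\sinh x}\right)^Mdx\;\approx\;0.88\times0.90^{M-1}, \tag{14}$$

where the last form applies at large $M$. Averaging removes the maxima slowly: ten independent bubbles retain about one third of the single-bubble density at this angle.

#### 2. Comparison with the experiments

For sample S2, Ref. [7] reports $\rho\approx40$ μm and $q_{av}\approx1.2$ μm$^{-1}$, so that $K\approx48$. These data come from ten domains grown at one nucleation center, which motivates the choice $v=1$. Table II then follows without any fit to the maxima.

| $\omega$ | $p(\omega)$ | $C_\omega$ | $1/\nu_K$ (rad) | $\Lambda$ (μm) |
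|---|---|---|---|---|
| $\pi/3$ | $5/(2\pi)$ | 1.98 | 0.72 | 29 |
| $\pi/2$ | $2\sqrt2/\pi$ | 1.75 | 0.63 | 25 |
| $2\pi/3$ | $9/(4\pi)$ | 2.20 | 0.80 | 32 |
| Measured [7] | | | 0.76–0.78 | 28–31 |

*Table II. Leading-order spacing of the maxima for the cyclic estimator with $v=1$.*

Sampling fluctuations alone thus produce maxima at about the observed spacing. Equation (13) also accounts for a period several times larger than $l_{av}\approx5$ μm.

This is a comparison of scales, and it has the following limits:

- The modes are assumed Gaussian, with the same $\Gamma$ at all wavelengths, and $v$ has not been measured.
- Equation (3) is extrapolated beyond the distances $r\lesssim30$ μm at which it fits the data.
- The numbers refer to the cyclic estimator at leading order in $K$. We have not evaluated the open prefactor in closed form or bounded the corrections at $K=48$.
- The density $\nu_K$ includes maxima that may be too shallow to see, and it does not imply regular spacing.
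- We do not derive the reported persistence of individual maxima under ac pulses or strong smoothing.

A true modulation in those samples is therefore not excluded. It can be tested by varying the radius, since a material period would give constant $\Lambda$, while Eq. (13) gives $\Lambda\propto\sqrt\rho$. One can also average over different nucleation centers, which preserves a material period but suppresses the sampling maxima.

## IV. Conclusions

We have obtained a quantitative theory of the secondary maxima in the autocorrelation of closed DWs. For the usual structure factors, and for linear growth in disorder with a convex covariance of any range, the ensemble average has a single secondary maximum. A finite average over Gaussian walls has additional ones. Their mean number follows Eq. (10), with thresholds at $\zeta=3/4$ and $\zeta=1$, and their dependence on height follows Eq. (11).

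In this theory both the size of the bubble and an intrinsic length enter the apparent period, as conjectured in Ref. [7]. They enter through the geometric mean $\sqrt{\rho\,l_{av}}$, and neither a periodic modulation nor a disorder length of about 30 μm is needed to obtain the measured spacing. Results 1–3 apply equally to other closed interfaces that satisfy the same hypotheses.

## Appendix A: Convexity of the ensemble autocorrelation

Put $x=\cos\omega$. By Eq. (1), $\int_0^\pi\bar A\,d\omega=\int_0^\pi\bar A\cos\omega\,d\omega=0$. If $\bar A$ were monotone in $x$, the function $[\bar A(\omega)-\bar A(\pi/2)]\cos\omega$ would have a fixed sign and zero integral. Then $\bar A$ would be constant, and hence zero. A convex function that is not monotone first decreases and then increases, so its only maxima are at $x=\pm1$. This proves the first statement.

Next we show that multiplying the Fourier coefficients by $e^{-tn^2}$ preserves convexity in $x$. This operation solves the heat equation, $\phi_t=(1-x^2)\phi_{xx}-x\phi_x$, and maps polynomials in $x$ to polynomials. Take a convex polynomial as initial condition, and set $h=e^{4t}\phi_{xx}+\varepsilon e^t$ with $\varepsilon>0$. Differentiating twice gives

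$$h_t=(1-x^2)h_{xx}-5xh_x+\varepsilon e^t .$$

At a minimum of $h$ over $[-1,1]$, interior or at an end point, the right side is positive. So $h$, which is initially positive, cannot reach zero. Letting $\varepsilon\to0$ gives $\phi_{xx}\ge0$. The conclusion extends to continuous convex functions, because their Bernstein polynomials are convex and converge uniformly, and the heat flow does not increase the supremum norm.

*Case (a).* Apply the flow to the convex functions $(1+x)^k$, normalized to unit integral over $\omega$, and let $k\to\infty$. This shows that $\sum_ne^{-tn^2}\cos n\omega$ is convex in $x$. Removing $n=0,1$ and integrating over $\mu$ preserves convexity.

The first two examples follow from $y^{-b}\propto\int_0^\infty t^{b-1}e^{-ty}dt$. For Eq. (3) we use the following facts [15]:

- Stieltjes functions and complete Bernstein functions form convex cones that contain the positive constants.
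- A nonzero function belongs to one class if and only if its reciprocal belongs to the other.
- Stieltjes functions include $y^{-b}$ for $0\le b\le1$, and are Laplace transforms of positive measures.

With $y=(q/q_{av})^2$, the function $y^{-3/4}+\kappa y^{-1/6}$ is Stieltjes. Hence $1/F$ is complete Bernstein and $F$ is Stieltjes. The product $S\propto y^{-1}F$ is then a Laplace transform of a positive measure, which is Eq. (6).

*Case (b).* Let $\Delta_n(t',t'')$ be the Fourier coefficients of the covariance of $f$. Solving Eq. (7) mode by mode gives

$$\sigma_n(t)=\int_0^t\!\!\int_0^t g(t')g(t'')\,e^{-n^2[\tau(t')+\tau(t'')]}\,\Delta_n(t',t'')\,dt'dt'',$$

with $g(t')=\exp\int_{t'}^ta>0$ and $\tau(t')=\int_{t'}^tD\ge0$. Up to a linear function of $x$, $\bar A$ is a positive superposition of heat-evolved convex functions, and so it is convex.

## Appendix B: Mean density of maxima

We set $s=1$ and write $\|\cdot\|_p$ for the $L^p$ norm in the ensemble. The letter $C$ denotes constants independent of $K$ and of $\omega\in I$. We repeatedly use summation by parts: if $t_n\to0$ has total variation $\mathcal V$, then

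$$\Big|\sum_nt_ne^{in\theta}\Big|\le C\,\mathcal V/|\sin(\theta/2)|. \tag{B1}$$

### 1. A bound on densities

The following lemma uses Gaussian integration by parts, as in Malliavin calculus [16].

**Lemma.** *Let $\eta\in\mathbb R^9$ be a standard Gaussian vector, and let $X=\eta\cdot B\eta+b\cdot\eta+c$. Here $B$ is a fixed invertible symmetric matrix, and $b,c$ depend on other variables, independent of $\eta$. Let $G$ be a function of all these variables, locally Lipschitz in $\eta$, with $\|G\|_*=\|G\|_4+\|\nabla_\eta G\|_4<\infty$. Then the density $f_G(x)=\mathbb E[G\,\delta(X-x)]$ exists and*

$$|f_G(x)|\le C\|G\|_*,\qquad |f_G(x)-f_G(y)|\le C\|G\|_*\,|x-y|^{1/2}, \tag{B2}$$

*where $C$ depends only on bounds for $B$ and $B^{-1}$.*

*Proof.* We have $\nabla X=2B(\eta-\eta_0)$, with $\eta_0$ independent of $\eta$. The field $U=\nabla X/|\nabla X|^2$ satisfies $U\cdot\nabla X=1$, $|U|\le C|\eta-\eta_0|^{-1}$ and $|\nabla\cdot U|\le C|\eta-\eta_0|^{-2}$. Integrating by parts in $\eta$ gives

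$$f_G(x)=\mathbb E[\mathbf 1_{X>x}\Psi],\qquad \Psi=G\,\eta\cdot U-\nabla\cdot(GU).$$

In nine dimensions the singularity leaves no boundary term, and $\mathbb E|\eta-\eta_0|^{-8}$ is bounded uniformly in $\eta_0$. Hölder's inequality yields $\|\Psi\|_2\le C\|G\|_*$, which proves the first bound. Taking $G=1$ shows that $X$ lies between $x$ and $y$ with probability at most $C|x-y|$. The second bound then follows from the Cauchy–Schwarz inequality. ∎

If $B$ is indefinite, the quadric $X=0$ contains a smooth hypersurface for every $b,c$, and no open piece of it lies in a hyperplane. The coarea formula and Fatou's lemma then give $f_G(0)>0$, provided that $G\ge0$ vanishes at most on a hyperplane in $\eta$.

### 2. The slope

Put $z_{i,\pm n}=(\alpha_{in}\mp i\beta_{in})/\sqrt2$ and $\sigma_{-n}=\sigma_n$. Equation (5) becomes

$$A=\sum_i\lambda_i\sum_{|m|,|n|\ge2}\sqrt{\sigma_m\sigma_n}\;a_{mn}(\omega)\,z_{im}z_{in},$$

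with $a_{-n,n}=e^{in\omega}$. For $m+n\ne0$, $a_{mn}=0$ in the cyclic case and $a_{mn}=(e^{-im\omega}-e^{in\omega})/[i(m+n)T]$ in the open case. In both cases

$$|a'_{mn}|\le C\,\frac{|m|+|n|}{1+|m+n|}. \tag{B3}$$

The sum $\sum S_{|m|}S_{|n|}|a'_{mn}|^2$ is finite. Indeed, terms with $|m/n|\in[1/2,2]$ contribute at most $C\sum n^2S_n^2$, which converges for $\zeta>1/4$, and the others at most $C(\sum S_n)^2$. By dominated convergence, $X-\mathbb EX$ converges in mean square. The mean $\mathbb EX=-2\sum n\sigma_n\sin n\omega$ also converges, because by Eq. (B1) its tail beyond $n_0$ is $O(n_0^{-2\zeta})$ uniformly in $K$. Thus $X\to X_\infty$, uniformly on $I$.

To apply the lemma, write $I=[\omega_1,\omega_2]$ and $L=\lceil2\pi/\omega_1\rceil$. As $n$ runs over $L+1$ consecutive integers, $n\omega$ visits every closed arc of length $\omega_2$. For an integer $R\ge L$ we can therefore choose $n_k\in[3^kR,\,3^kR+L]$, with $k=1,\dots,9$, such that

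$$(-1)^k\sin n_k\omega\ge\cos(\omega_2/2)>0.$$

Take $\eta_k=\alpha_{1n_k}$. Since $n_{k+1}\ge2n_k$, Eq. (B3) gives

$$B_{kl}=\lambda_1\sqrt{\sigma_{n_k}\sigma_{n_l}}\,\big[-n_k\sin(n_k\omega)\,\delta_{kl}+O(1)\big],$$

where $O(1)$ is uniform in $R$. Fix $R$ so large that the bracket is strictly diagonally dominant, uniformly on $I$. Then $B$ is indefinite, and $B$ and $B^{-1}$ are bounded uniformly in $\omega$ and in large $K$. The lemma thus applies to both $X$ and $X_\infty$.

### 3. The Rice formula

Let $\mathcal D(x)$ count the points of $I$ where $X=x$ and $Y<0$. A change of variables gives $\int\varphi(x)\mathcal D(x)dx=\int_I\varphi(X)Y_-d\omega$ for any test function $\varphi$. Hence $\mathbb E\mathcal D(x)=\int_If_{Y_-}(x)\,d\omega$ for almost every $x$. The right side is continuous by Eq. (B2).

Bulinskaya's lemma [17] states that a process with $C^1$ paths and uniformly bounded one-point densities almost surely has no point where $X=X'=0$. Also, $X$ almost surely does not vanish at the ends of $I$. So $\mathcal D(x)=\mathcal N_K$ for all $x$ close enough to zero.

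At fixed $K$, the functions $X-x$ lie in a finite-dimensional space of analytic functions, so $\mathcal D(x)$ has a deterministic bound. Therefore $\mathbb E\mathcal D(x)$ is also continuous at zero, which proves Eq. (9).

### 4. The curvature

Define

$$J_i=\int_0^Tw_i'(\theta)w_i'(\theta+\omega)\,d\theta,\qquad D_i=w_i'(-\omega)-w_i'(\omega).$$

Differentiating $TA$ twice and integrating by parts gives

$$Y=-\frac1{2\pi}\sum_i\lambda_iJ_i\quad\text{(cyclic)},\qquad Y=\frac1T\Big(2X+\sum_i\lambda_i\,[w_i(0)D_i-J_i]\Big)\quad\text{(open)}. \tag{B4}$$

The covariance of $w_i'$ is $c(t)=2\sum n^2\sigma_n\cos nt$. By Parseval's identity and Eq. (B1),

$$\int_0^{2\pi}c^2dt=4\pi Q_K,\qquad |c(t)|\le\frac{Ce_K}{|\sin(t/2)|},\qquad e_K=1+K^{1-2\zeta}.$$

Thus $\mathbb EJ_i=Tc(\omega)=O(e_K)$, and Wick's theorem gives

$$\operatorname{Var}J_i=\int_{-T}^T(T-|t|)\,[c(t)^2+c(t+\omega)c(t-\omega)]\,dt\le CQ_K .$$

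For $\zeta\le3/4$ we have $e_K=o(Q_K^{1/2})$. Then $c^2/Q_K$ concentrates at multiples of $2\pi$, and the first term is $\simeq4\pi TQ_K$. In the second term, at least one of $t\pm\omega$ stays away from those points, so this term is $O(e_KQ_K^{1/2})$. Hence $\operatorname{Var}J_i\simeq4\pi TQ_K$.

Similarly, $D_i=2\sum n\sqrt{2\sigma_n}\,\alpha_{in}\sin n\omega$ has variance $8\sum n^2\sigma_n\sin^2n\omega=4P_K+O(e_K)$. This is $\simeq4P_K$ for $\zeta\le1$.

Let $r_K^2=Q_K$ in the cyclic case and $r_K^2=Q_K+P_K$ in the open case. These estimates give $\|Y\|_2\le Cr_K$. For a polynomial of degree two in Gaussian variables, $\|Y\|_4+\|\nabla_\eta Y\|_4\le C\|Y\|_2$ [16]. The lemma then yields

$$\nu_K(\omega)\le Cr_K, \tag{B5}$$

which proves the bounded cases of Result 2.

### 5. The limit

Suppose now that $r_K\to\infty$. Since $|J_i|\le\int_0^{2\pi}w_i'^2d\theta$, the eigenvalues of $J_i$ as a quadratic form are at most $2\pi\max n^2\sigma_n=O(e_K)$ in modulus.

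Consider the sum of a centered quadratic form with eigenvalues $\mu_k$ and a linear form with coefficients $b_k$ in the same basis. The mean of its complex exponential is

$$\prod_ke^{-i\mu_k}(1-2i\mu_k)^{-1/2}\exp\!\Big[-\frac{b_k^2}{2(1-2i\mu_k)}\Big].$$

If $\max|\mu_k|\to0$ and the variances are bounded, this equals $\exp(-\sum\mu_k^2-\frac12\sum b_k^2)+o(1)$. So for $\zeta\le3/4$ the standardized $J_i$ become Gaussian and independent of all normalized linear forms.

The covariance of $D_i/\sqrt{P_K}$ with each fixed amplitude tends to zero. Moreover, $X$ and $w_i(0)$ converge in mean square, so they can be approximated by functions of finitely many amplitudes. The standardized $J_i$ and $D_i$ therefore converge jointly to independent Gaussians, independent of $X_\infty$ and of the limiting $w_i(0)$. In the open case with $\zeta>3/4$, $J_i/r_K\to0$ and only the $D_i$ are needed.

By Eq. (B4), $(X,Y/r_K)$ converges in law to $(X_\infty,\Sigma_*\xi)$. Here $\Sigma_*=\lim\Sigma_K/r_K$, which exists by Eq. (8), and $\xi$ is an independent standard Gaussian, with $\mathbb E\xi_-=1/\sqrt{2\pi}$.

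The variables $G=Y_-/r_K$ have bounded $\|G\|_*$. The measures $f_G(x)dx$ therefore converge weakly. Their densities are equicontinuous by Eq. (B2), so they converge pointwise. At $x=0$,

$$\nu_K/r_K\to\mathbb E[\Sigma_*\,\delta(X_\infty)]/\sqrt{2\pi}.$$

The limit is positive, because $B$ is indefinite and $\Sigma_*$ can vanish only on the hyperplane $w_1(0)=0$. Since $|\Sigma_K/r_K-\Sigma_*|\le o(1)(1+W)$, this is Eq. (10). The bound (B5) allows integration over $I$.

## Appendix C: Maxima above a given height

Let $H=2\zeta-1/2\in(0,1)$, so that $\gamma=(1-H)/(1+H)$. Without cutoff, $A=2\sum S_ng_n\cos n\omega$, where the $g_n$ are independent, with mean 1 and variance $v$. By Appendix B 2, $A$ is absolutely continuous on $I$, with derivative $X_\infty$.

*Upper bound.* Write $X_\infty=X+\tilde X$, where $X$ contains the modes $n\le K$. The two parts are independent, and $\mathbb E\tilde X^2\le CK^{-2H}$.

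At most $2\mathcal N_K+1$ of the counted subintervals contain a sign change of $X$ in their interior. On each of the others, $A$ moves by at least $\epsilon$ against the sign of $X$. This can happen only where $|X|\le|\tilde X|$, and at a rate no larger than $|\tilde X|$. Hence

$$\mathcal N(\epsilon)\le2\mathcal N_K+1+\frac1\epsilon\int_I|\tilde X|\,\mathbf 1_{|X|\le|\tilde X|}\,d\omega .$$

Since $X$ has a bounded density, the integrand has mean at most $C\,\mathbb E\tilde X^2$. With Eq. (B5) we obtain $\mathbb E\mathcal N(\epsilon)\le C(K^{1-H}+K^{-2H}/\epsilon)$. The choice $K=\epsilon^{-1/(1+H)}$ gives the upper bound.

*Lower bound.* Put $h=\epsilon^{1/(1+H)}$ and $X_h=[A(\omega)-A(\omega-h)]/h$. Define

$$V=\frac{2A(\omega)-A(\omega+h)-A(\omega-h)}\epsilon=\frac8\epsilon\sum_nS_n\sin^2(nh/2)\,g_n\cos n\omega .$$

If $h^H\le X_h\le2h^H$ and $V\ge3$, then $A(\omega)$ exceeds both $A(\omega\pm h)$ by at least $\epsilon$. Call this event $E_\omega$.

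The sequence $S_n\sin^2(nh/2)$ has total variation $O(h^{1+2\zeta}+h^2|\ln h|)=o(\epsilon)$. The coefficients of $V$ thus tend to zero uniformly. By Eq. (B1), $\mathbb EV\to0$ and

$$\operatorname{Var}V\to32\,vs^2\int_0^\infty x^{-2-4\zeta}\sin^4(x/2)\,dx\in(0,\infty).$$

As in Appendix B 5, $(X_h,V)$ converges in law to $(X_\infty,V_*)$, where $V_*$ is an independent nondegenerate Gaussian. The lemma applies to $X_h$ for small $h$, because its matrix $B$ converges to that of $X_\infty$. Taking $G=\chi(V)$, with $\chi(y)=\min\{1,\max(y-3,0)\}$, gives

$$\liminf_{h\to0}h^{-H}\Pr(E_\omega)\ge\mathbb E[\delta(X_\infty)]\;\mathbb E\chi(V_*)>0 .$$

Events on a grid of spacing $2h$ correspond to non-overlapping subintervals. Averaging over the position of the grid gives

$$\mathbb E\mathcal N(\epsilon)\ge\frac1{2h}\int_{\omega_1+h}^{\omega_2-h}\Pr(E_\omega)\,d\omega.$$

By Fatou's lemma, this is at least $c_1h^{H-1}=c_1\epsilon^{-\gamma}$ for small $\epsilon$.

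## Appendix D: Exact densities for $S_n\propto n^{-2}$

For $v=1$ the $g_n$ are independent exponential variables of unit mean. For imaginary $y$,

$$\Phi(y)=\mathbb E\,e^{yZ/\sin\omega}=\prod_{n\ge2}\Big(1-\frac{y\sin n\omega}{n\sin\omega}\Big)^{-1},\qquad p(\omega)=\frac1{2\pi\sin\omega}\int_{-\infty}^\infty\Phi(it)\,dt .$$

Let $\omega=2\pi/m$ with $m=3,4,6$. Then $\sin n\omega/\sin\omega$ takes only the values $0$ and $\pm1$. We pair the residues $r$ and $-r$ modulo $m$, and use Euler's product in the symmetric form

$$\prod_{k\equiv r\ (\mathrm{mod}\ m)}\Big(1-\frac yk\Big)=\frac{\sin[\pi(r-y)/m]}{\sin(\pi r/m)},\qquad k\in\mathbb Z.$$

This gives

$$\Phi(y)=(1-y)\prod_{0<r<m/2}\frac{\sin(\pi r/m)}{\sin[\pi(r-y)/m]},$$

where the factor $1-y$ accounts for the missing mode $n=1$.

For $m=3$ and $m=4$, the contour can be moved to $y=1+it$ without crossing a pole. There $\Phi=t\sin(\pi/m)/\sinh(\pi t/m)$, whose integral is $\frac12m^2\sin(\pi/m)$. Hence $p(2\pi/3)=9/(4\pi)$ and $p(\pi/2)=2\sqrt2/\pi$.

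For $m=6$ the nearest poles are at $y=2$ and $y=-4$. On the line $y=-3/2+it$,

$$\Phi=\frac{(5/2-it)\cos(\pi/6)}{\cos(\pi/6)+\cosh(\pi t/3)} .$$

Since $\int_{-\infty}^\infty dt/[\cos(\pi/6)+\cosh(\pi t/3)]=2$, we obtain $p(\pi/3)=5/(2\pi)$.

For $M$ independent walls, $Z$ is the average of $M$ independent copies. At $\omega=\pi/2$ the same contour shift gives

$$p=\frac M{2\pi}\int_{-\infty}^\infty\Big(\frac{t}{\sqrt2\,\sinh(\pi t/4)}\Big)^Mdt .$$

Inserting this and $v=1/M$ in Eq. (12) yields the exact factor in Eq. (14). Its large-$M$ form follows from Laplace's method, which gives $\int(x/\sinh x)^Mdx\simeq\sqrt{6\pi/M}$.
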